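\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb,latexsym}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\hU{\hat{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}

\begin{document}

\title[Anomalies and continuous conformal frames]{Anomalies, continuous conformal frames and
the Hawking temperature of a black hole in arbitrary coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomaly and effective action derivations of Hawking radiation use a two-dimensional metric
that is fixed only up to a conformal factor, and for the isotropic Schwarzschild black hole
some choices of this factor give a wrong temperature. Motivated by this ambiguity, we determine
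what regularity of the unreduced space-time implies. In dimension $D\geq 3$ we allow any chart
and any Weyl factor, which may be time dependent, without symmetry, and zero or infinite at the
horizon. We require only that the rescaled metric have a Lorentzian limit inside a cone about an
infalling observer. We prove that the relations between the observer's time and the Kruskal
coordinate that can then occur are exactly the asymptotically symmetric functions. It follows
that the vacuum of every such frame becomes thermal at the Hawking temperature $\kappa/2\pi$,
and that its anomaly flux, if bounded above, has the late-time average $\kappa^2/48\pi$. Earlier
invariance theorems need derivatives of the conformal factor or of the metric at the horizon.
For the isotropic Schwarzschild black hole, the selection rule proposed by Wu, Peng and Zhao
becomes a theorem valid in every chart. The hypotheses are sharp: the temperature can be changed
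if $D=2$, or if continuity of the metric is replaced by an arbitrarily small uniform bound on
its oscillation.
\end{abstract}

\maketitle

\section{Introduction}

A black hole with surface gravity $\kappa$ emits thermal radiation at the temperature
$\kappa/2\pi$ \cite{SWH}. Since this result refers only to the horizon, much effort has gone
into deriving it from local data. Christensen and Fulling \cite{CF} obtained the flux from the
trace anomaly. Robinson and Wilczek \cite{RW} and Iso, Umetsu and Wilczek \cite{IUW} obtained it
from the gravitational anomaly of the outgoing modes, and Banerjee and Kulkarni \cite{BK}
reformulated the argument with covariant anomalies and effective actions. These derivations take
place in two dimensions, and a regularity condition at the horizon fixes the flux.

Wu, Peng and Zhao (WPZ) \cite{WPZ} examined the reduction to two dimensions for the Schwarzschild
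black hole in isotropic coordinates. They observed that it leaves a conformal factor free and
that the temperature depends on this factor. They called a reduced metric physically equivalent
if it keeps the zeros and signs of $g_{tt}$ and $g^{rr}$, and showed that this class gives the
correct temperature. Another natural choice gives one half of it. They rejected that choice
because it does not arise from the standard reduced metric by the isotropic coordinate
transformation. Their criterion is a definition, tied to static factors in one chart. It leaves
open whether a singular conformal factor, combined with a singular change of coordinates, can
produce a regular horizon with a different temperature.

The known invariance results settle this question only when derivatives are controlled. Jacobson
and Kang \cite{JK} proved that the surface gravity, the temperature and the anomaly flux are
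unchanged by a conformal factor that is regular at the horizon. Further methods and examples,
including some singular factors, were compared in \cite{MR,NF}. On the geometric side,
Chru\'sciel \cite{Chr} proved that for $D\geq3$ two conformal extensions which terminate the same
null geodesic transversally agree locally, provided that the metrics are at least $C^{1,1}$.
Sbierski \cite{Sb} lowered this to Lipschitz metrics for isometric extensions, that is, with no
conformal factor. Below that regularity the differentiable structure at the boundary is not
unique \cite{Sb,CS}, so one cannot simply transform back to Kruskal coordinates. Cameron and
Sbierski \cite{CS} classified the topologies of continuous isometric extensions across a null
boundary in two dimensions, and described the four-dimensional uniqueness problem as open.

In this paper we treat arbitrary conformal factors and metrics that are merely continuous.
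Theorem \ref{main} identifies exactly how much of the Kruskal coordinate survives. It needs no
field equation and no symmetry, so it covers rotating, extremal and dynamical horizons. Theorem
\ref{hawk} shows that what survives fixes the late-time thermal state, and also the anomaly flux
when that flux is bounded above. The mechanism is the rigidity of conformal maps for $D\geq3$,
which the reduction to two dimensions discards.

Several ideas in the proof are borrowed. Stability of conformal rigidity goes back to Reshetnyak
\cite{Res} in Euclidean signature, and Gurov \cite{Gur} studied stability of Lorentz
transformations. We use the rescaling argument of Zalcman \cite{Zal}, the symmetric
homeomorphisms of Gardiner and Sullivan \cite{GS}, and a variant of the Beurling--Ahlfors
extension \cite{BA}. That the temperature is encoded in a scaling limit at the horizon is the
point of view of Fredenhagen and Haag \cite{FH}, and the description by a ray-tracing function
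follows \cite{BLSV}.

The paper is organized as follows. Section \ref{iso} recalls the ambiguity in isotropic
coordinates. Section \ref{frames} defines admissible frames and states the main theorem, which is
proved in section \ref{rigid}. Section \ref{temp} derives the spectrum and the flux, returns to
the isotropic black hole, and shows that the hypotheses are sharp. Section \ref{concl} summarizes
the results and their limits.

\section{The Schwarzschild black hole: isotropic coordinates and reduced metrics}\label{iso}

In isotropic coordinates the Schwarzschild metric is
\be
ds^2=-\frac{(1-M/2r)^2}{(1+M/2r)^2}dt^2+\Big(1+\frac{M}{2r}\Big)^4\big(dr^2+r^2dS_2^2\big),
\ee
where $dS_2^2$ is the unit sphere, $r_H=M/2$ and $\kappa=1/4M$. We write $A\asymp B$ if $A/B$
stays between two positive constants. The tortoise coordinate obeys
$dr_*/dr=(1+M/2r)^3/(1-M/2r)$, so $r-r_H\asymp e^{\kappa r_*}$ near the horizon. Put $u=t-r_*$,
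$U=-e^{-\kappa u}$ and $V=e^{\kappa(t+r_*)}$. Near a point of the future horizon, where $U=0$ and
$V>0$, we have $-U\asymp(r-r_H)^2$.

Near the horizon each partial wave of a scalar field obeys $(\p_t^2-\p_{r_*}^2)\varphi=0$, which
does not involve the conformal factor of the reduced metric. WPZ therefore considered
\be
ds_2^2=f\,(-dt^2+dr_*^2),\qquad f=\frac{(1-M/2r)^{n+1}}{(1+M/2r)^{3}}\,\chi(r),
\label{red}
\ee
with $\chi$ regular and positive at $r_H$. This is the $(t,r)$ sector of the rescaled metric
$\Omega^2g$, where
\be
\Omega^2=\frac{(1-M/2r)^{n-1}}{1+M/2r}\,\chi(r).
\label{Om}
\ee
Let $K=\frac12\p_{r_*}\ln f$, which tends to $(n+1)\kappa/2$ at the horizon. The covariant
anomaly with the covariant regularity condition gives the flux \cite{WPZ}
\be
\Phi=\frac{1}{48\pi}\lim_{r\to r_H}\big(K^2-\p_{r_*}K\big)=\frac{(n+1)^2\kappa^2}{192\pi}.
\label{wflux}
\ee
Setting $\Phi=\pi T^2/12$ gives $T=|n+1|\kappa/4\pi$. The equivalent class of WPZ is $n=1$, and
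$n=0$ gives half the Hawking temperature.

For every $n>-1$ the metric (\ref{red}) is continuous and non-degenerate at the horizon in the
coordinates $\hU=-|U|^{(n+1)/2}$ and $\hat V=V^{(n+1)/2}$. Moreover, (\ref{wflux}) equals
$-\{\hU,u\}/24\pi$, where $\{\,,\}$ is the Schwarzian derivative. Thus each of these
two-dimensional horizons is regular in its own chart, and each radiates the flux of the vacuum
defined by its own $\hU$. Continuity of the reduced metric cannot select $n=1$.

\section{Conformal frames: the admissible versus the inadmissible classes}\label{frames}

Let $(N,g)$ be a smooth time-oriented Lorentzian manifold of dimension $D$, and let $p\in N$. Let
$U$ be a smooth function near $p$ which vanishes at $p$, increases to the future, and has a
non-zero null gradient. The horizon is $U=0$ and the exterior is $U<0$. We denote the Minkowski
metric on $\R^D$ by $\eta$ and the unit time vector by $e_0$. For $0<\theta<1$ and $s_0>0$ put
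\be
\cC_\infty=\{x:\ x^0<0,\ |\vec x|<\theta|x^0|\},\qquad \cC=\cC_\infty\cap\{|x^0|<s_0\}.
\ee
The aperture $\theta$ may be arbitrarily small, and we decrease $s_0$ whenever necessary.

\begin{definition}
An admissible frame at $p$ is a $C^1$ map $F:\cC\to N$, with $F_*e_0$ future directed, together
with a positive function $\Omega$ on $\cC$, such that
\be
F(x)\to p\quad\mbox{and}\quad\hat g:=\Omega^2F^*g\to\eta\qquad\mbox{as }x\to0 .
\label{adm}
\ee
Its observer is the curve $\gamma(s)=F(-se_0)$, and its clock is $H(s)=-U(\gamma(s))$.
\end{definition}

Here $F$ is the change of coordinates and $\Omega$ is the Weyl factor. Up to a factor tending to
one, $s$ is the proper time in $\hat g$ that remains before the observer reaches the horizon. We
assume nothing about derivatives of $\hat g$ or about the size of $\Omega$. The boost of $\gamma$
relative to a smooth chart at $p$ may be unbounded.

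The definition includes continuous conformal extensions. Suppose that a Weyl rescaling of a
globally hyperbolic exterior extends continuously in some chart. Suppose also that a smooth
timelike curve of that chart reaches the boundary, and that in $N$ this curve ends at $p$. By
\cite[Proposition 2.2]{Sb18} and its proof, the curve can be taken as the time axis of a chart in
which the exterior contains the region below a Lipschitz graph through the origin. It therefore
contains a cone $\cC$. Each point of $\cC$ near the vertex lies chronologically between two axis
points near the vertex. Hence $F(x)\to p$ if $N$ is strongly causal at $p$.

\begin{definition}
A continuous, strictly increasing function $H$ on $[0,s_0)$ with $H(0)=0$ is symmetric at $0$ if
\be
\frac{H(s+\rho)-H(s)}{H(s)-H(s-\rho)}\to1\qquad\mbox{as }s\to0,\ \mbox{uniformly for }0<\rho\leq s.
\label{sym}
\ee
\end{definition}

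This is the condition of \cite{GS}, localized at one point. It holds for $s|\ln s|^b$ with any
real $b$, and it fails for $s^b$ unless $b=1$.

\begin{theorem}\label{main}
Let $D\geq3$.
\begin{enumerate}
\item[(a)] The clock of every admissible frame is symmetric at $0$. In particular,
$H(\lambda s)/H(s)\to\lambda$ for each $\lambda>0$, and $H(s)=s^{1+o(1)}$.
\item[(b)] Conversely, let $H$ be symmetric at $0$, and $C^1$ with $H'>0$ for $s>0$. Then $H$ is,
for small $s$, the clock of an admissible frame.
\item[(c)] If an admissible frame has $\Omega=|U\circ F|^{\nu+o(1)}$ as $x\to0$, then $\nu=0$.
\end{enumerate}
\end{theorem}

A clock is automatically $C^1$ with $H'>0$, because $\gamma$ is timelike. So (a) and (b)
characterize the clocks completely. We shall use (\ref{sym}) in the following standard form.

\begin{lemma}\label{dyad}
Let $H$ be symmetric at $0$. For $I=[\sigma,\sigma+\rho]\subset[0,s]$ and $0\leq z\leq1$ put
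\[
H_I(z)=\frac{H(\sigma+\rho z)-H(\sigma)}{H(\sigma+\rho)-H(\sigma)}.
\]
Then $H_I(z)\to z$ as $s\to0$, uniformly in $I$ and $z$. For small $s$,
\be
C^{-1}|z-z'|^2\leq|H_I(z)-H_I(z')|\leq C|z-z'|^{1/2}.
\ee
The same statements hold for $H_I^{-1}$.
\end{lemma}

\begin{pf}
Bisecting any subinterval of $[0,s]$ divides its image in the ratio $1+o(1)$. So $H_I$ maps a
dyadic interval of length $2^{-j}$ to one of length $(\frac12+o(1))^j$, with a uniform $o(1)$.
This gives convergence at dyadic points, and monotonicity makes it uniform. An interval of length
$l$ contains a dyadic interval of length at least $l/4$, and is covered by two of length at most
$2l$. This gives the bounds. The statements for the inverse follow.
\end{pf}

\section{Conformal rigidity at the horizon}\label{rigid}

We prove Theorem \ref{main} by magnifying $F$ near the vertex and showing that all limits are
similarities. Two difficulties arise. The Lorentz group is not compact, so the magnified maps
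could degenerate. Also, a limit could be a special conformal transformation.

We use three classical results.

\noindent\textbf{(I)} For $D\geq3$, a bijection between distinguishing space-times that preserves
the causal order in both directions is a smooth conformal map \cite{HKM}. We need this only for
diamonds in Minkowski space.

\noindent\textbf{(II)} (Liouville, see \cite{Sch}.) For $D\geq3$, a conformal map $G$ from a
connected open subset of Minkowski space into Minkowski space is a vector of polynomials of degree
at most two divided by
\[
Q(x)=\alpha+2\beta\cdot x+\alpha'\,x\cdot x,\qquad\beta\cdot\beta=\alpha\alpha'.
\]
Here $Q>0$ on the domain, products are taken with $\eta$, and
\be
\big(G(x)-G(x')\big)^2=\frac{(x-x')^2}{Q(x)Q(x')}.
\label{mob}
\ee
The map is a similarity if $Q$ is constant. This is the case if the domain is $\R^D$, since every
non-constant $Q$ of this form has a zero.

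\noindent\textbf{(III)} (Poincar\'e \cite{Poi}.) Let $S$ be the shift $(Sy)_k=y_{k+1}$, and let
$\Pi$ be a polynomial whose roots have distinct moduli. If $y_k>0$ and $(\Pi(S)y)_k=o(y_k)$, then
$y_{k+1}/y_k$ converges to a root of $\Pi$.

\subsection{Small vielbeins}

We may assume that $F(\cC)$ lies in a small convex normal neighbourhood $N_0$ of $p$. Fix a smooth
orthonormal frame on $N_0$, and let $|\cdot|$ and $\|\cdot\|$ be the Euclidean vector and operator
norms of components. A \emph{vielbein} at $q\in N_0$ is a linear map $L=w\Lambda:\R^D\to T_qN$,
where $w=w(L)>0$ and $\Lambda$ is an orthochronous Lorentz transformation. The singular values of
$\Lambda$ are $\|\Lambda\|,1,\dots,1,\|\Lambda\|^{-1}$. Hence
\be
\|L^{-1}\|=\|L\|/w^2,\qquad\|L\wedge L\|=w\|L\|,\qquad|Le_0|\geq\|L\|/2,
\label{sv}
\ee
where $L\wedge L$ is the induced map on bivectors. The next lemma says that a small vielbein sees
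a flat metric, however strongly it is boosted.

\begin{lemma}\label{flat}
Let $L_n$ be vielbeins at points $q_n\to p$ with $\|L_n\|\to0$, and let
$\Psi_n=\exp_{q_n}\circ L_n$. Then $g_n=w(L_n)^{-2}\Psi_n^*g$ tends to $\eta$, with all
derivatives, on bounded sets.
\end{lemma}

\begin{pf}
Drop the index $n$. Let $\mathcal R(v)$ be the Riemann tensor at $\exp_qv$, parallel transported
back to $q$. In the parallel frame defined by $L$, the Jacobi equation along $t\mapsto\Psi(ty)$ is
$\ddot J+\mathcal AJ=0$, where
\[
\eta(\mathcal Az,z')=w^{-2}\,\mathcal R(tLy)\big(Lz,Ly,Ly,Lz'\big).
\]
With $J(0)=0$ and $\dot J(0)=1$, the rescaled metric at $y$ is $\eta(J(1)\,\cdot,J(1)\,\cdot)$.
The Riemann tensor is a bilinear form on bivectors. So by (\ref{sv}), $\mathcal A$ and each of its
$y$-derivatives are $O(w^{-2}\|L\wedge L\|^2)=O(\|L\|^2)$ on bounded sets. Thus $J(1)\to1$ with
all derivatives.
\end{pf}

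Fix $\varepsilon=1/100$. A vielbein $L$ at $F(x)$ is \emph{good at $(x,\rho)$} if the closed ball
of radius $\rho$ about $x$ lies in $\cC$ and
\be
\big|L^{-1}\exp_{F(x)}^{-1}F(x+\rho y)-y\big|<\varepsilon\qquad\mbox{for }|y|\leq1.
\label{good}
\ee
We call $x$ \emph{$\rho$-regular} if good vielbeins exist at $(x,\rho')$ for all
$0<\rho'\leq\rho$, and we write $L(x,\rho')$ for a choice of them.

Let $x$ be $\rho$-regular and put $T=L(x,\rho)^{-1}L(x,\lambda\rho)$ with
$\frac12\leq\lambda\leq1$. By (\ref{good}), for each $|y|\leq1$ we have $T(y+e')=\lambda y+e$ with
$|e|,|e'|<\varepsilon$. Hence $\|T-\lambda\|\leq\varepsilon(1+\|T\|)$. This is at most
$3\varepsilon$, and at most $2\varepsilon$ if $\lambda=\frac12$. Since $0.52<2^{-0.9}$ and
$1/0.48<2^{1.1}$, iteration gives, for $0<\lambda\leq1$,
\be\fl
\|L(x,\rho)^{-1}L(x,\lambda\rho)\|\leq C\lambda^{0.9},\qquad
\|L(x,\lambda\rho)^{-1}L(x,\rho)\|\leq C\lambda^{-1.1}.
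\label{scal}
\ee
Using (\ref{good}) at the radius $|y|\rho$, we obtain
\be
C^{-1}|y|^{1.1}\leq\big|L(x,\rho)^{-1}\exp_{F(x)}^{-1}F(x+\rho y)\big|\leq C|y|^{0.9}
\qquad(|y|\leq1).
\label{hold}
\ee

\subsection{Compactness of the magnified maps}

\begin{lemma}\label{comp}
Let $x_n\to0$ and $\rho_n\to0$, and let $W\ni0$ be a connected open subset of $\R^D$. Suppose that
for each compact $Z\subset W$ there is $c>0$ such that, for large $n$, all points of $x_n+\rho_nZ$
are $c\rho_n$-regular. Let $L_n=L(x_n,c_0\rho_n)$, where $c_0$ is any fixed constant for which
$x_n$ is $c_0\rho_n$-regular. Put $\Psi_n=\exp_{F(x_n)}\circ L_n$ and
\be
G_n(y)=\Psi_n^{-1}\big(F(x_n+\rho_ny)\big).
\ee
Then $\|L_n\|\to0$, and a subsequence of $G_n$ converges locally uniformly on $W$ to a conformal
map $G$ that preserves the time orientation. On every sufficiently small ball the $G_n$ are
eventually injective, and their images contain a fixed ball.
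\end{lemma}

\begin{pf}
Since $F\to p$ at the vertex, (\ref{good}) gives $(1-\varepsilon)\|L_n\|\to0$. So Lemma \ref{flat}
applies. In particular, the exponential map of $g_n$ satisfies $\exp_y(z)-y-z\to0$ in $C^1$ on
bounded sets.

\textit{Bounds.} Fix a connected compact set $Z\ni0$ and its constant $c$. Let $P_n(y)$ be the
vielbein $L(x_n+\rho_ny,c\rho_n)$, expressed in the chart $\Psi_n$. Say that $y$ is controlled if
$G_n(y)$, $P_n(y)$ and $P_n(y)^{-1}$ are bounded in $n$. The point $0$ is controlled, by
(\ref{scal}). If $y$ is controlled, then (\ref{good}) gives
\be
G_n(y+cz)=G_n(y)+P_n(y)(z+e)+o(1),\qquad|z|\leq1,\quad|e|<\varepsilon.
\label{aff}
\ee
Let $y'\in Z$ with $|y'-y|\leq c/2$, and let $P'_n$ be the good vielbein at $x_n+\rho_ny'$ of
radius $c\rho_n/2$, in the same chart. By (\ref{aff}), $G_n$ is bounded on the ball of radius
$c/2$ about $y'$. So for $|z|\leq1$,
\[\fl
P_n'(z+e')=G_n(y'+cz/2)-G_n(y')+o(1)=P_n(y)(z/2+e'')+o(1),
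\]
with $|e'|<\varepsilon$ and $|e''|<2\varepsilon$. Thus $T=P_n(y)^{-1}P_n'$ satisfies
$\|T-\frac12\|\leq\varepsilon\|T\|+3\varepsilon$ for large $n$, and $T$ and $T^{-1}$ are bounded.
By (\ref{scal}), $y'$ is controlled, with bounds that depend only on those at $y$. A bounded
number of such steps reaches every point of $Z$. Now (\ref{hold}) gives
\be
C^{-1}|y-y'|^{1.1}\leq|G_n(y)-G_n(y')|\leq C|y-y'|^{0.9}
\label{bih}
\ee
for $y\in Z$ and $|y-y'|\leq c$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a
subsequence converges on $W$. Its limit $G$ also obeys (\ref{bih}).

\textit{The limit.} Each $G_n$ is a $C^1$ local diffeomorphism, conformal from the metric
$\hat g(x_n+\rho_ny)$ to the metric $g_n$. Both metrics tend locally uniformly to $\eta$. Take a
small closed ball $B$ with centre $y_0$. A future timelike segment of $\eta$ in $B$ is timelike
for $\hat g$ when $n$ is large, so its image is future timelike for $g_n$. In the limit, and then
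by continuity, $G$ preserves the causal order on $B$.

By (\ref{bih}), $G_n$ is injective on $B$, and $G_n(\p B)$ keeps a fixed distance from $G_n(y_0)$.
Since $G_n$ is open, $G_n(B)$ contains a fixed ball $B'$ about $G(y_0)$. On $B'$ the inverses
$G_n^{-1}$ are $C^1$, and by (\ref{bih}) they converge to $G^{-1}$. The same argument with
segments shows that $G^{-1}$ preserves the causal order on $B'$. So $G$ is an order isomorphism
from a small diamond about $y_0$ onto a diamond, and (I) shows that it is conformal.
\end{pf}

We next verify the hypothesis of this lemma. Let $d(x)$ be the Euclidean distance from $x$ to
$\p\cC_\infty$.

\begin{lemma}\label{koebe}
There is $c_1>0$ such that every $x\in\cC$ near the vertex is $c_1d(x)$-regular.
\end{lemma}

\begin{pf}
Let $R(x)$ be the supremum of those $\rho\leq d(x)/2$ for which $x$ is $\rho$-regular. Near the
vertex $\hat g$ is close to $\eta$, so there is a matrix $E_x$ with
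$\hat g_x(E_xy,E_xy)=\eta(y,y)$ and $\|E_x^{-1}-1\|<\varepsilon/2$. Since $F$ is $C^1$, the
vielbein $\rho\,dF_xE_x$ is good at $(x,\rho)$ for small $\rho$, locally uniformly in $x$. Thus
$R$ has a positive lower bound on each compact subset of $\cC$ near the vertex.

Suppose that $x_n\to0$ and $R(x_n)/d(x_n)\to0$, and put $k_n=(d(x_n)/R(x_n))^{1/2}$. If the ball
of radius $k_nR(x_n)$ about $x_n$ contains a point where $R<R(x_n)/2$, move $x_n$ to that point
and repeat with the same $k_n$. The total displacement is at most twice the first radius, which is
small compared with $d(x_n)$. The process stops, by the lower bound on $R$. We may therefore assume
that $R\geq R(x_n)/2$ on the ball of radius $k_nR(x_n)$ about $x_n$.

Apply Lemma \ref{comp} with $\rho_n=R(x_n)/4$ and $W=\R^D$. By (II) and $G(0)=0$, the limit $G$ is
a linear similarity. For large $n$ in the subsequence, the vielbein $\lambda L_nG$ is then good at
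$(x_n,\lambda\rho_n)$ for all $1\leq\lambda\leq8$. Hence $R(x_n)\geq8\rho_n=2R(x_n)$, a
contradiction.
\end{pf}

\subsection{Exclusion of special conformal limits}

Put $c_2=c_1d(-e_0)$ and $L_s=L(-se_0,c_2s)$. For any $s_n\to0$, Lemmas \ref{comp} and \ref{koebe}
apply with $x_n=-s_ne_0$, $\rho_n=s_n$ and $W=\cC_\infty+e_0$. After a shift of the variable, a
subsequence of the maps $x\mapsto\Psi_n^{-1}F(s_nx)$ converges to a conformal map $G$ on
$\cC_\infty$. We call $G$ a \emph{vertex limit}. The fact that the observer ends at a point of $N$
now restricts $G$ further.

\begin{lemma}\label{vertex}
Every vertex limit is a similarity. Moreover, $w(L_s)=s^{1+o(1)}$ and $\|L_s\|=s^{1+o(1)}$.
\end{lemma}

\begin{pf}
Let $X^0$ be a smooth function on $N_0$, increasing to the future, with uniformly timelike
gradient. Let $a_k$ be the proper time along the geodesic from $\gamma(2^{-k})$ to
$\gamma(2^{-k-1})$, and let $b_k$ be the increase of $X^0$ between these points. Since
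$\gamma(s)\to p$,
\be
0<a_k\leq Cb_k,\qquad b_k\to0.
\label{ab}
\ee

Take a vertex limit, write $L_n=L_{s_n}$, and choose integers $k_n$ with
$1\leq2^{-k_n}/s_n\leq2$. Along a subsequence this ratio tends to some $\lambda$. We have
\[
X^0(\Psi_n(y))-X^0(\Psi_n(0))=dX^0(L_ny)+O(\|L_n\|^2),
\]
and $dX^0(L_ne_0)\asymp\|L_n\|$ by (\ref{sv}). After division by $\|L_n\|$, a subsequence of these
functions therefore converges to a linear form $\ell\neq0$. It is non-negative on future causal
vectors, hence positive on future timelike vectors.

Put $q(\sigma)=Q(-\sigma e_0)$, a polynomial of degree at most two that is positive for
$\sigma>0$. For each integer $j$ and $\sigma=\lambda2^{-j}$, Lemma \ref{flat} and (\ref{mob}) give
\begin{eqnarray}
\frac{w(L_n)^2}{a_{k_n+j}^2}&\to&\frac{4\,q(\sigma)\,q(\sigma/2)}{\sigma^2}>0,\label{alim}\\
\frac{b_{k_n+j}}{\|L_n\|}&\to&\ell\big(G(-\sigma e_0/2)-G(-\sigma e_0)\big)>0.\label{blim}
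\end{eqnarray}
The right side of (\ref{alim}) is a linear combination of $4^j,2^j,1,2^{-j},4^{-j}$. Every sequence
$k_n\to\infty$ has a subsequence of this kind, as one sees by taking $s_n=2^{-k_n}$. Hence
$y_k=a_k^{-2}$ satisfies
\[
\textstyle(S-4)(S-2)(S-1)(S-\frac12)(S-\frac14)\,y_k=o(y_k).
\]
By (III), $y_{k+1}/y_k$ converges. The right side of (\ref{alim}) is therefore a geometric sequence
in $j$, with the same ratio for all vertex limits. So $q(\sigma)q(\sigma/2)$ is a monomial, and
\be
q(\sigma)=\mbox{const}\cdot\sigma^m,\qquad a_{k+1}/a_k\to2^{m-1},
\ee
with a single $m\in\{0,1,2\}$ for all vertex limits.

If $m=2$, then $a_k\to\infty$, contrary to (\ref{ab}).

If $m=1$, then $\ell(G(-\sigma e_0))$ is a linear combination of $\sigma^{-1}$, $1$ and $\sigma$.
By (\ref{blim}), $(S-2)(S-\frac12)b_k=o(b_k)$, so $b_{k+1}/b_k$ tends to $2$ or to $\frac12$. The
first case contradicts $b_k\to0$. The second contradicts $a_k\leq Cb_k$, because
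$a_{k+1}/a_k\to1$.

Hence $m=0$. This means that $\alpha'=0$ and $\beta^0=0$. Then $\beta\cdot\beta=\alpha\alpha'=0$
forces $\beta=0$, and $G$ is a similarity. Now (\ref{alim}) and (\ref{blim}) show that
$a_{k+1}/a_k$ and $b_{k+1}/b_k$ both tend to $\frac12$. With $j=0$ they also show that
$w(L_s)\asymp a_k$ and $\|L_s\|\asymp b_k$ for $2^{-k-1}\leq s\leq2^{-k}$, since no sequence can
violate these bounds. This proves the second statement.
\end{pf}

\subsection{The clock and the Weyl factor}

\textit{Proof of Theorem \ref{main}(a).} Let $s_n\to0$, and suppose that either $\rho_n=s_n$ or
$\rho_n/s_n\to0$. Apply Lemma \ref{comp} with $x_n=-s_ne_0$ and $L_n=L(x_n,c_2\rho_n)$. In the
first case the limit $G$ is a similarity by Lemma \ref{vertex}. In the second case Lemma
\ref{koebe} allows $W=\R^D$, and $G$ is a similarity by (II). By (\ref{sv}), (\ref{scal}) and Lemma
\ref{vertex},
\be
\|L_n\|^2\|L_n^{-1}\|\leq C\Big(\frac{\rho_n}{s_n}\Big)^{0.7}\frac{\|L_{s_n}\|^3}{w(L_{s_n})^2}\to0.
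\label{small}
\ee
Now expand
\[
U(\Psi_n(y))-U(\Psi_n(0))=dU(L_ny)+O(\|L_n\|^2).
\]
The norm $A_n$ of the linear term is at least $C^{-1}\|L_n^{-1}\|^{-1}$, so by (\ref{small}) the
remainder is $o(A_n)$. After division by $A_n$, a subsequence converges to a linear form $\ell$ of
norm one. Since $dU$ is causal, $\ell$ is positive on future timelike vectors. Evaluating on the
axis gives
\be
\frac{H(s_n+\rho_nz)-H(s_n)}{A_n}\to\ell(dG\,e_0)\,z,\qquad\ell(dG\,e_0)>0.
\label{lin}
\ee
This holds for $z>-1$ in the first case and for all $z$ in the second.

The second case, with $z=\pm1$, proves (\ref{sym}) along sequences with $\rho/s\to0$. For the first
case put $\Delta(s)=H(s)-H(s/2)$. Then (\ref{lin}) says that
\[
\frac{H(\lambda s)-H(s)}{\Delta(s)}\to2(\lambda-1)\qquad(\lambda>0).
\]
Taking $\lambda=\frac14$ gives $\Delta(s/2)/\Delta(s)\to\frac12$. Therefore
$H(s)=\sum_{j\geq0}\Delta(2^{-j}s)=(2+o(1))\Delta(s)$, and $H(\lambda s)/H(s)\to\lambda$. By
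monotonicity the convergence is uniform for $0\leq\lambda\leq2$. This proves (\ref{sym}) along
sequences with $\rho/s$ bounded below. Every sequence has a subsequence of one of the two kinds, so
(\ref{sym}) holds. Iterating $H(s/2)/H(s)\to\frac12$ gives $H(s)=s^{1+o(1)}$. \hfill$\Box$

\medskip\noindent
\textit{Proof of Theorem \ref{main}(c).} Take a vertex limit and a small ball $B$ about $-e_0$. By
Lemmas \ref{flat}, \ref{comp} and \ref{vertex},
\be
\int_{s_nB}\Omega^{-D}\,d\mathrm{vol}_{\hat g}=\mathrm{vol}_g\,F(s_nB)\asymp w(L_{s_n})^D=s_n^{D+o(1)}.
\ee
The ball $s_nB$ lies chronologically between $-2s_ne_0$ and $-s_ne_0/2$. So on it
$H(s_n/2)\leq-U\circ F\leq H(2s_n)$, and $\Omega=s_n^{\nu+o(1)}$ by (a). The integral is then
$s_n^{D(1-\nu)+o(1)}$, which forces $\nu=0$. \hfill$\Box$

\subsection{Construction of a frame with a given clock}\label{conv}

\textit{Proof of Theorem \ref{main}(b).} Choose a smooth timelike curve through $p$, parametrized
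by $U$. Take it as the $X^0$ axis of a smooth chart $X$ in which $g(p)$ is a constant multiple of
$\eta$. Let $\phi\geq0$ be smooth and even, with support in $[-1,1]$ and integral one. For
$x=(-s,\vec x)$ and $\rho=|\vec x|<s/2$ define
\be\fl
\bar H=\int H(s+\rho z)\phi(z)\,dz,\qquad A=\p_s\bar H>0,\qquad X(F(x))=(-\bar H,\,A\vec x).
\ee
Write $[\psi]=\int H'(s+\rho z)\psi(z)\,dz$. For $\rho>0$ we have
\be
A=[\phi],\qquad\p_\rho\bar H=[z\phi],\qquad\rho\,\p_sA=-[\phi'],\qquad\rho\,\p_\rho A=-[(z\phi)'].
\label{four}
\ee
The Jacobian matrix of $X\circ F$ is $A$ times the identity, plus the last three quantities
multiplied by components of $\vec x/\rho$. The kernels of these three have integral zero. Since
$H'$ is continuous, they tend to zero as $\rho\to0$, and $F$ is $C^1$ across the axis.

Integration by parts and Lemma \ref{dyad} give, for each kernel $\psi$ in (\ref{four}),
\[
[\psi]=\frac{H(s+\rho)-H(s-\rho)}{2\rho}\Big(\int\psi\,dz+o(1)\Big)
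\]
as $s\to0$, uniformly in $\rho$. Hence $d(X\circ F)=A\,(1+o(1))$. The same formula gives
$A\rho\to0$, so $F(x)\to p$. Thus (\ref{adm}) holds with $\Omega$ a constant multiple of $1/A$. On
the axis $\bar H=H$ and $U=X^0$, so the clock is $H$. \hfill$\Box$

\section{Anomalies and Hawking temperatures}\label{temp}

\subsection{The spectrum and the flux in an admissible frame}

Let $u$ be the retarded time with which a distant observer labels the outgoing fronts. We assume
that $U=P(u)$, with $P$ smooth and
\be
P'>0,\qquad P(u)\to0,\qquad-P''/P'\to\kappa\geq0\qquad(u\to\infty).
\label{peel}
\ee
For the Schwarzschild black hole $P=-e^{-\kappa u}$. For a Reissner--Nordstr\"om black hole one may
take $U$ to be the horizon radius minus the area radius along a fixed ingoing ray. Then
(\ref{peel}) holds, including in the extremal case $\kappa=0$.

The observer of an admissible frame labels the same fronts by
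\be
\hU(u)=-s=-H^{-1}(-P(u)).
\ee
As in the anomaly method, we treat each outgoing partial wave as a massless chiral field. The
curvature of $\hat g$ need not exist at the horizon, but the vacuum of the infalling observer
\cite{Jac,JK} is still defined: its modes have positive frequency with respect to $\hU$. This is
the state that gives (\ref{wflux}) for the regular metrics of section \ref{iso}. It is Gaussian,
and the current $\p_u\varphi$ has the two-point function
\be
\mathcal W(u,u')=-\frac{1}{4\pi}\p_u\p_{u'}\ln\big(\hU(u)-\hU(u')-i0\big).
\label{W}
\ee
If $H$ is $C^3$ for $s>0$, the anomaly gives the flux \cite{DFU}
\be
\Phi(u)=-\frac{1}{24\pi}\{\hU,u\}=\frac{k^2+2k'}{48\pi},\qquad k=-\frac{\hU''}{\hU'}.
\label{flux}
\ee

\begin{theorem}\label{hawk}
Let $D\geq3$ and assume (\ref{peel}). In every admissible frame the following hold.
\begin{enumerate}
\item[(a)] As $u_0\to\infty$, in the sense of distributions,
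\be
\mathcal W(u_0+u,u_0+u')\to-\frac{\kappa^2}{16\pi\sinh^2[\kappa(u-u'-i0)/2]}.
\label{therm}
\ee
So the outgoing state converges to the thermal state at $T=\kappa/2\pi$. For $\kappa=0$ the limit
is the vacuum function $-1/[4\pi(u-u'-i0)^2]$.
\item[(b)] If $H$ is $C^3$ for $s>0$ and $\Phi$ is bounded above for large $u$, then
$k(u)\to\kappa$, and for every $l>0$
\be
\frac1l\int_{u_0}^{u_0+l}\Phi\,du\to\frac{\kappa^2}{48\pi}.
\ee
In particular, if $\Phi$ has a finite limit, that limit is $\kappa^2/48\pi$.
\end{enumerate}
\end{theorem}

\begin{pf}
Let $E(u)=(1-e^{-\kappa u})/\kappa$, or $E(u)=u$ if $\kappa=0$. Fix a compact interval $J$. We say
that an increasing function on $J$ is normalized if an affine map has been applied to its values so
that it agrees with $E$ at the endpoints. By (\ref{peel}), the normalization of $P(u_0+\cdot)$
converges to $E$ in $C^1(J)$. By Theorem \ref{main}(a) and Lemma \ref{dyad} for $H_I^{-1}$, the
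normalization $E_{u_0}$ of $\hU(u_0+\cdot)$ satisfies
\be
E_{u_0}\to E\ \mbox{uniformly on }J,\qquad|E_{u_0}(u)-E_{u_0}(u')|\geq C^{-1}|u-u'|^2.
\label{EE}
\ee

(a) Smear (\ref{W}) with real test functions $f_1(u-u_0)$ and $f_2(u'-u_0)$, where $f_1$ and $f_2$
are supported in $J$. The imaginary part is the same for every increasing $\hU$. Constants added to
the logarithm drop out, so the real part is
\[
-\frac1{4\pi}\int\!\!\int f_1'(u)f_2'(u')\ln|E_{u_0}(u)-E_{u_0}(u')|\,du\,du'.
\]
By (\ref{EE}) the logarithm is dominated by $C+2\big|\ln|u-u'|\big|$. Hence $\mathcal W$ converges
to (\ref{W}) with $\hU$ replaced by $E$, which is (\ref{therm}). The states are Gaussian, so all
correlation functions of the current converge.

(b) Suppose that $k^2+2k'\leq B^2$ for $u\geq u_1$, with $B>0$. If $k<-B$ at some such $u$, then
$2k'\leq B^2-k^2$ drives $k$ to $-\infty$ in finite time, which is impossible. Where $k>B$, it
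decreases. So $k$ is bounded, and the functions $\ln E_{u_0}'$ are uniformly Lipschitz on $J$. They
are also bounded, because the integral of $E_{u_0}'$ is fixed. By the Arzel\`a--Ascoli theorem and
(\ref{EE}), $\ln E_{u_0}'\to\ln E'=-\kappa u$ uniformly. Thus the average of $k$ over any window of
fixed length tends to $\kappa$.

Since $k'\leq B^2/2$, the value $k(u)$ is at most the average over $[u-\delta,u]$ plus
$B^2\delta$, and at least the average over $[u,u+\delta]$ minus $B^2\delta$. As $\delta$ is
arbitrary, $k\to\kappa$. Integrating (\ref{flux}) completes the proof.
\end{pf}

\subsection{Hawking temperatures of the isotropic Schwarzschild black hole}

We return to the reduced metrics of section \ref{iso}. Call a Weyl factor on the four-dimensional
exterior admissible if it is the factor of some admissible frame at some point of the future
horizon with $V>0$.

\begin{corollary}\label{cor}
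The factor (\ref{Om}) is admissible if and only if $n=1$. More generally, let $\Omega(r)$ be an
admissible $C^1$ factor, and suppose that the function $K$ of the $(t,r)$ sector of $\Omega^2g$ has
a finite limit $K_H$ at the horizon. Then $K_H=1/4M$.
\end{corollary}

\begin{pf}
We have $\p_{r_*}\ln\Omega\to K_H-\kappa$ and $2\kappa r_*=\ln|U|+\ln V$. So near $p$,
$\Omega=|U|^{\nu+o(1)}$ with $\nu=(K_H-\kappa)/2\kappa$. Theorem \ref{main}(c) gives $K_H=\kappa$.
For (\ref{Om}) this means $n=1$. Conversely, for $n=1$ the factor is continuous and positive at the
horizon, and a Kruskal chart provides an admissible frame.
\end{pf}

The rule of WPZ is therefore forced. The half-temperature metric $n=0$ has a regular horizon in two
dimensions, but no choice of chart and observer makes the corresponding four-dimensional metric
continuous there. The same is true of $n=-3$, for which (\ref{wflux}) gives the correct flux by
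accident, because $K_H=-\kappa$.

The admissible class is also larger than the regular factors of \cite{WPZ,JK}. For example,
$\Omega=|\ln(r-r_H)|^b$ vanishes or diverges at the horizon when $b\neq0$. It is admissible: in the
chart of section \ref{conv}, take $X(F(x))$ to be a suitable constant times $|\ln s|^{-b}x$, where
$s=-x^0$. By Theorem \ref{hawk} the temperature is still $1/8\pi M$.

\subsection{Sharpness of the hypotheses}

\textit{The dimension.} For $D=2$ the charts $(\hU,\hat V)$ of section \ref{iso} are admissible
frames on the $(t,r)$ sector, for every real $n>-1$. Their clocks are proportional to
$s^{2/(n+1)}$, and their temperatures $(n+1)\kappa/4\pi$ take all positive values.

\textit{Continuity.} Let $D\geq3$, $P=-e^{-\kappa u}$, $b>0$ and $b\theta<1$. In the chart of
section \ref{conv} put $X(F(x))=s^{b-1}(x^0/b,\vec x)$, with $s=-x^0$, and let $\Omega$ be a
suitable constant times $s^{1-b}$. Then
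\be
\hat g=-(dx^0)^2+\Big|d\vec x-(b-1)\frac{\vec x}{s}\,dx^0\Big|^2+o(1).
\ee
This metric is bounded, has a bounded inverse, and tends to $\eta$ along the worldline. On the cone
it differs from $\eta$ by $O(|b-1|\theta)+o(1)$, which can be made as small as we like. Yet
$H=s^b/b$, so $\hU$ is proportional to $-e^{-\kappa u/b}$ and the temperature is $\kappa/2\pi b$.
The choice $b=2$ gives half the Hawking temperature in four dimensions. Thus the limit in
(\ref{adm}) cannot be replaced by any fixed bound on $|\hat g-\eta|$.

\textit{The bound on the flux.} With the same $P$, let
\be
\hU'(u)=e^{-\kappa u}\big(1+u^{-1}\sin u^3\big),\qquad\hU(\infty)=0.
\ee
The corresponding $H$ is $C^1$ up to $s=0$ with $H'(0)>0$, so it is symmetric at $0$. By Theorem
\ref{main}(b) it is the clock of an admissible frame, and (\ref{therm}) holds. However,
$k=-3u\cos u^3+O(1)$, and the integral of $\Phi$ over $[u_0,u_0+1]$ grows like $u_0^2$. So the
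upper bound in Theorem \ref{hawk}(b) cannot be dropped.

\section{Concluding remarks}\label{concl}

We have determined which coordinates and conformal factors are compatible with a continuous horizon,
and what temperature they give. The results are as follows. (i) For $D\geq3$ the clocks of
admissible frames are exactly the $C^1$ functions with positive derivative that are symmetric at
$0$. (ii) The vacuum of every admissible frame becomes thermal at $\kappa/2\pi$, and has zero
temperature if the horizon is extremal. (iii) Its anomaly flux, if bounded above, has the
late-time average $\kappa^2/48\pi$. (iv) For the isotropic Schwarzschild black hole, the equivalent
class of WPZ is the only part of their family that is admissible in any chart. (v) The temperature
is no longer fixed if $D=2$ or if the metric is only bounded.

The scope of these statements should be kept in mind. Theorem \ref{main} concerns the full
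$D$-dimensional geometry near one horizon point, and assumes that the metric is smooth there in at
least one frame. It does not settle the uniqueness problem of \cite{CS} at weak null singularities,
where no smooth frame is available. Theorem \ref{hawk} concerns the outgoing chiral modes used in
the anomaly method, and like that method it leaves out backscattering. It would be interesting to
know whether Theorem \ref{main}(a) survives when the reference metric $g$ is itself only
continuous.

\end{document}
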